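\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.3cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\vphi}{\varphi}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Ls}{\mathbf{L}^2_\sigma(\Omega)}
\newcommand{\Hs}{\mathbf{H}^1_\sigma(\Omega)}
\newcommand{\Ef}{E_{\mathrm{free}}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
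\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title[Separation and convergence for the conserved Navier--Stokes--Allen--Cahn system]{A short proof of strict separation and convergence to equilibrium for the conserved Navier--Stokes--Allen--Cahn system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study global weak solutions of the conserved Navier--Stokes--Allen--Cahn system with a singular potential and a continuous viscosity, in two and three dimensions. Grasselli, Hurm and Poiatti proved that each such solution eventually stays away from the pure phases and, if the potential is analytic, converges to a single equilibrium. We give a short proof of a stronger statement.

First, one truncation estimate shows that separation is instantaneous, with a gap that depends only on the potential and on the mass. Next, a convexity argument gives a gradient inequality on a weak neighborhood of an equilibrium, starting from the finite-dimensional {\L}ojasiewicz inequality. Convergence then follows from the classical trapping argument, and it holds strongly in the energy space. Neither De Giorgi iterations nor a study of the $\omega$-limit set is needed.
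\end{abstract}

\maketitle

\section{Introduction}

This note concerns the longtime behavior of a mixture of two incompressible fluids of equal density in a bounded domain $\Omega\subset\R^d$, $d\in\{2,3\}$. The velocity $\bv$, the pressure $\pi$, the phase field $\vphi$ and the chemical potential $\mu$ solve
\begin{align}
\partial_t\bv+(\bv\cdot\nabla)\bv-\operatorname{div}(\nu(\vphi)D\bv)+\nabla\pi&=\mu\nabla\vphi,\quad \operatorname{div}\bv=0 &&\text{in }\Omega\times(0,\infty),\label{eq:NS}\\
\partial_t\vphi+\bv\cdot\nabla\vphi+\mu-\overline\mu&=0&&\text{in }\Omega\times(0,\infty),\label{eq:AC}\\
\mu&=-\Delta\vphi+f'(\vphi)&&\text{in }\Omega\times(0,\infty),\label{eq:mu}\\
\bv=\mathbf 0,\quad\partial_{\mathbf n}\vphi&=0&&\text{on }\partial\Omega\times(0,\infty),\\
\bv(0)=\bv_0,\quad\vphi(0)&=\vphi_0&&\text{in }\Omega.\label{eq:IC}
\end{align}
Here $\nu$ is the viscosity, $D\bv$ is the symmetric gradient, and a bar denotes the mean over $\Omega$. The potential is $f(s)=F(s)-\frac{\theta_0}{2}s^2$, where $F$ is convex and $F'$ blows up at the pure phases $\pm1$. The model case is the Flory--Huggins potential, for which
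\begin{equation}\label{eq:FH}
F(s)=\frac\theta2\big((1+s)\ln(1+s)+(1-s)\ln(1-s)\big),\qquad 0<\theta<\theta_0.
\end{equation}

Global weak solutions were constructed by Giorgini, Grasselli and Wu \cite{GGW}. Grasselli, Hurm and Poiatti \cite{GHP} showed that every weak solution is strictly separated from $\pm1$ for large times. They also showed that, for analytic $F$, it converges to a single equilibrium in $\mathbf H^s(\Omega)\times H^r(\Omega)$ for $s<0$ and $r<1$ (see \cite[Lemma 3.15(ii) and Theorem 3.17]{GHP}). To our knowledge, theirs is the only proof so far. It develops the method of good and bad times of Grasselli and Poiatti \cite{GP} (see also \cite{GOPW}). One first identifies the $\omega$-limit set by passing to the limit in time translates of the solution, and obtains eventual separation by De Giorgi iterations. One then isolates a compact set of ``good'' equilibria and covers it by finitely many $H^1$-balls, on which the {\L}ojasiewicz--Simon inequality of Abels and Wilke \cite{AW} applies. An integrability lemma from \cite{FS} completes the proof.

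Here we prove this theorem by a more direct route, which also gives separation for all positive times and convergence in $\mathbf L^2(\Omega)\times H^1(\Omega)$. There are two obstacles, and each is removed by an elementary observation.

The first obstacle is the multiplier $\overline\mu$. The energy bounds it only in $L^2$ locally in time, whereas the proofs of instantaneous separation for strong solutions use a bound in $L^\infty$ (see \cite{GPmulti} and \cite[Section 5.3]{GHP}). We do not estimate $\overline\mu$ at all. By conservation of mass, $\vphi$ is far from $1$ on a fixed fraction of $\Omega$. Therefore $F'(\vphi)-\overline{F'(\vphi)}$, tested with a truncation $(\vphi-k)^+$ at a level $k$ near $1$, dominates all the terms of unfavorable sign. This single test proves separation.

The second obstacle is that the usual {\L}ojasiewicz--Simon inequality holds in an $H^1$-neighborhood of an equilibrium, whereas the dissipation controls the motion of $\vphi$ only in $H^1(\Omega)'$. We note that the free energy becomes convex once finitely many Fourier modes are penalized. As a result, the inequality holds as soon as these modes are close to those of the equilibrium, and hence on a ball of $H^1(\Omega)'$. It is then enough to find one limit point of the trajectory.

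Both observations have predecessors. Invariant regions for the conserved Allen--Cahn equation go back to Rubinstein and Sternberg \cite{RS}. Closest to our separation estimate are the bounds of Ball and \c{S}eng\"ul \cite[Section 3.2]{BS} for the nonlocal equation $\partial_tp=-\sigma(p)+\overline{\sigma(p)}$. They also use conservation of the mean to construct barriers independent of the initial datum. Our estimate is an integral form of that mechanism, which tolerates diffusion and a rough drift. The reduction to finite dimensions by adding a projection, and the trapping argument, come from Simon \cite{Simon}, Jendoubi \cite{J}, and Haraux and Jendoubi \cite{HJ}. We combine them with global convexity, in the spirit of Amann's reduction \cite{Amann}; see also \cite{CM} for gradient flows of semiconvex energies. The use of the tail integral of the dissipation follows \cite{FS,GP}.

Besides standard facts on Sobolev spaces, our proofs use only the {\L}ojasiewicz inequality in $\R^n$ and the analytic inverse function theorem. The other topics of \cite{GHP} (local strong solutions, uniqueness, and eventual regularity for Lipschitz $\nu$) are not reproved here, but see Remark \ref{rem:WSU}.

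Section \ref{sec:not} fixes the setting and Section \ref{sec:main} states the results. Separation is proved in Section \ref{sec:sep}, the gradient inequality in Section \ref{sec:LS}, and convergence in Section \ref{sec:conv}.

\section{Notation and assumptions}\label{sec:not}

We use the following notation and standard facts.

\begin{enumerate}[label=\textnormal{(N\arabic*)},leftmargin=*]
\item \textbf{Scalar functions.} We write $(\cdot,\cdot)$ and $\norm{\cdot}$ for the inner product and norm of $L^2(\Omega)$, also for vector and matrix fields, and $\norm{\cdot}_\infty$ for the norm of $L^\infty(\Omega)$. The norm of $H^1(\Omega)'$ is $\norm{\cdot}_*$, and duality pairings are denoted by $\langle\cdot,\cdot\rangle$. We set
\[
H^2_N(\Omega):=\{u\in H^2(\Omega):\partial_{\mathbf n}u=0\},\qquad Y:=\{u\in L^2(\Omega):\overline u=0\},\qquad X:=H^2_N(\Omega)\cap Y.
\]
Under \ref{A1} below, $-\Delta:X\to Y$ is an isomorphism, and $H^2(\Omega)$ embeds compactly in $H^1(\Omega)$ and in $C(\overline\Omega)$.

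\item \textbf{Solenoidal fields.} The space $\Ls$ is the $\mathbf L^2$-closure of the smooth, compactly supported, divergence-free fields, and $\Hs:=\Ls\cap\mathbf H^1_0(\Omega)$. For $\bv\in\Hs$ and $u,\zeta\in H^1(\Omega)$,
\begin{equation}\label{eq:sol}
\norm{\bv}\le C\norm{D\bv},\qquad (\bv\cdot\nabla u,\zeta)=-(\bv\cdot\nabla\zeta,u).
\end{equation}

\item \textbf{Chain rule.} Every $u\in L^2(0,T;H^1(\Omega))\cap H^1(0,T;H^1(\Omega)')$ belongs to $C([0,T];L^2(\Omega))$. With $u^+:=\max\{u,0\}$, the function $\norm{u^+}^2$ is absolutely continuous and
\begin{equation}\label{eq:chain}
\frac12\ddt\norm{u^+}^2=\langle\partial_tu,u^+\rangle\quad\text{a.e. in }(0,T).
\end{equation}
\end{enumerate}

Our standing assumptions are the following.

\begin{enumerate}[label=\textnormal{(A\arabic*)},leftmargin=*]
\item\label{A1} $\Omega\subset\R^d$, $d\in\{2,3\}$, is a bounded domain of class $C^2$.
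\item\label{A2} $\nu\in C([-1,1])$ and $\nu\ge\nu_*$ for a constant $\nu_*>0$.
\item\label{A3} $f(s)=F(s)-\frac{\theta_0}2s^2$, where $\theta_0>0$ and $F\in C([-1,1])\cap C^2(-1,1)$ satisfies
\[
F''\ge\theta>0\ \text{ in }(-1,1),\qquad \lim_{s\to\pm1}F'(s)=\pm\infty.
\]
\item\label{A4} $\bv_0\in\Ls$, $\vphi_0\in H^1(\Omega)$, $\norm{\vphi_0}_\infty\le1$, and $m:=\overline{\vphi_0}\in(-1,1)$.
\end{enumerate}

\section{Main results}\label{sec:main}

The free energy and the total energy are
\[
\Ef(u):=\frac12\norm{\nabla u}^2+\int_\Omega f(u)\dd x,\qquad E(\bv,u):=\frac12\norm{\bv}^2+\Ef(u).
\]
We work with the class of solutions provided by \cite[Theorem 3.1 and Remark 3.3]{GHP}.

\begin{definition}[Global weak solution]\label{def:weak}
A triple $(\bv,\vphi,\mu)$ is a global weak solution to \eqref{eq:NS}--\eqref{eq:IC} if the following conditions hold.
\begin{enumerate}[label=\textnormal{(\roman*)},leftmargin=*]
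\item For every $T>0$,
\begin{align*}
&\bv\in L^\infty(0,T;\Ls)\cap L^2(0,T;\Hs)\cap W^{1,4/3}(0,T;\Hs'),\\
&\vphi\in L^\infty(0,T;H^1(\Omega))\cap L^2(0,T;H^2_N(\Omega))\cap H^1(0,T;H^1(\Omega)'),\\
&|\vphi|<1\text{ a.e.},\qquad \mu=-\Delta\vphi+f'(\vphi)\in L^2(0,T;L^2(\Omega)).
\end{align*}
\item The initial conditions \eqref{eq:IC} hold and, for a.e.\ $t>0$,
\begin{align}
\langle\partial_t\bv,\bw\rangle+((\bv\cdot\nabla)\bv,\bw)+(\nu(\vphi)D\bv,D\bw)&=(\mu\nabla\vphi,\bw)&&\forall\,\bw\in\Hs,\label{eq:wNS}\\
\langle\partial_t\vphi,\zeta\rangle+(\bv\cdot\nabla\vphi,\zeta)+(\mu-\overline\mu,\zeta)&=0&&\forall\,\zeta\in H^1(\Omega).\label{eq:wAC}
\end{align}
\item For $s=0$ and for a.e.\ $s>0$, and for all $t\ge s$,
\begin{equation}\label{eq:EI}
E(\bv(t),\vphi(t))+\int_s^t\Big(\norm{\sqrt{\nu(\vphi)}D\bv}^2+\norm{\mu-\overline\mu}^2\Big)\dd\tau\le E(\bv(s),\vphi(s)).
\end{equation}
\end{enumerate}
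\end{definition}

Pointwise values in time refer to the representative of $(\bv,\vphi)$ that is weakly continuous in $\Ls\times H^1(\Omega)$. The choice $\zeta=1$ in \eqref{eq:wAC} gives $\overline{\vphi(t)}=m$ for all $t\ge0$.

Our first result does not require analyticity.

\begin{theorem}[Instantaneous strict separation]\label{thm:sep}
Assume \ref{A1}--\ref{A4}. There exists $\delta\in(0,1)$, depending only on $F$, $\theta_0$ and $m$, such that every global weak solution satisfies
\begin{equation}\label{eq:sep}
\norm{\vphi(t)}_\infty\le\max\{1-\delta,\ \norm{\vphi_0}_\infty-t\}\qquad\forall\,t\ge0.
\end{equation}
In particular, $\norm{\vphi(t)}_\infty\le1-\min\{t,\delta\}$ for all $t\geq 0$.
\end{theorem}

\begin{remark}\label{rem:WSU}
The weak--strong uniqueness result \cite[Theorem 3.10]{GHP} is conditional on $F'(\vphi)\in L^4(0,T;L^4(\Omega))$ for the weak solution. By \eqref{eq:sep}, this holds for every $T<\infty$ if $\norm{\vphi_0}_\infty<1$. For the potential \eqref{eq:FH} it holds for all data satisfying \ref{A4}, since $\norm{F'(\vphi(t))}_\infty\le\frac\theta2\ln(2/\min\{t,\delta\})$.
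\end{remark}

To describe the equilibria, we introduce
\[
\cU:=\{u\in m+X:\ \norm{u}_\infty<1\},\qquad G(u):=-\Delta u+f'(u)-\overline{f'(u)}.
\]
The set $\cU$ is convex and open in the affine space $m+X$. The map $G:\cU\to Y$ is the gradient of the free energy, that is, $\Ef'(u)h=(G(u),h)$ for $h\in X$. We call $\psi\in\cU$ an \emph{equilibrium} if $G(\psi)=0$, which means that $-\Delta\psi+f'(\psi)$ is constant.

\begin{lemma}[Gradient inequality on a weak neighborhood]\label{lem:LS}
Assume \ref{A1} and \ref{A3}, let $F$ be real analytic in $(-1,1)$, and let $\psi\in\cU$ be an equilibrium. There exist $\vartheta\in(0,\frac12)$ and $\rho,C>0$ such that
\begin{equation}\label{eq:LS}
\Ef(u)-\Ef(\psi)\le C\Big(\norm{G(u)}^{\frac1{1-\vartheta}}+\norm{G(u)}^2\Big)
\end{equation}
for all $u\in\cU$ with $\norm{u-\psi}_*<\rho$.
\end{lemma}

These two statements lead to the main theorem.

\begin{theorem}[Convergence to a single equilibrium]\label{thm:conv}
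Assume \ref{A1}--\ref{A4} and let $F$ be real analytic in $(-1,1)$. For every global weak solution there exists an equilibrium $\vphi_\infty\in\cU$ such that
\begin{equation}\label{eq:conv}
\lim_{t\to\infty}\Big(\norm{\bv(t)}+\norm{\vphi(t)-\vphi_\infty}_{H^1(\Omega)}\Big)=0.
\end{equation}
\end{theorem}

\begin{remark}
By \eqref{eq:conv}, the $\omega$-limit set of the solution in the weak topology of $\Ls\times H^1(\Omega)$ is $\{(\mathbf 0,\vphi_\infty)\}$, and convergence holds in $\mathbf H^s(\Omega)\times H^r(\Omega)$ for all $s\le0$ and $r\le1$. Thus Theorem \ref{thm:conv} contains \cite[Theorem 3.17]{GHP} and adds the endpoints $s=0$, $r=1$. In \cite[Theorem 3.20]{GHP} these endpoints are reached for Lipschitz $\nu$, through eventual regularity. Our proofs never use \eqref{eq:wNS}, and the proof of Theorem \ref{thm:sep} does not use \eqref{eq:EI} either.
\end{remark}

\section{Proof of Theorem \ref{thm:sep}: Strict separation}\label{sec:sep}

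Let $\ell:=\frac{1+|m|}2$ and $\kappa:=\frac{1-|m|}4$. By \ref{A3}, we can fix $\delta\in(0,1-\ell)$ so that
\begin{equation}\label{eq:delta}
\kappa\min\big\{F'(1-\delta)-F'(\ell),\ F'(-\ell)-F'(-1+\delta)\big\}\ge2\theta_0+1.
\end{equation}
Denote the right-hand side of \eqref{eq:sep} by $k(t)$, and set
\[
w:=(\vphi-k)^+,\qquad g:=F'(\vphi)=\mu+\Delta\vphi+\theta_0\vphi.
\]
Then $k$ is Lipschitz, $k\ge1-\delta>\ell$, $k'\ge-1$, and $w(0)=0$.

For almost every $t$ we have $|\vphi(t)|<1$ a.e.\ and $g(t)\in L^2(\Omega)$. Fix such a time and consider the disjoint sets $A:=\{\vphi>k\}$ and $B:=\{\vphi\le\ell\}$. Conservation of mass gives
\[
(1+\ell)\,|\Omega\setminus B|\le\int_\Omega(1+\vphi)\dd x=(1+m)|\Omega|,\qquad\text{hence}\qquad \frac{|B|}{|\Omega|}\ge\frac{\ell-m}{1+\ell}\ge\kappa.
\]
We now use Chebyshev's covariance identity
\[
(g-\overline g,w)=\frac1{2|\Omega|}\int_\Omega\int_\Omega\big(g(x)-g(y)\big)\big(w(x)-w(y)\big)\dd y\dd x.
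\]
The integrand is nonnegative, because $g$ and $w$ are nondecreasing functions of $\vphi$. We keep only the two equal contributions of $A\times B$ and $B\times A$. Since $w$ vanishes outside $A$, we obtain from \eqref{eq:delta} that
\begin{equation}\label{eq:cov}
\begin{split}
(g-\overline g,w)&\ge\frac1{|\Omega|}\int_A\int_B\big(g(x)-g(y)\big)w(x)\dd y\dd x\\
&\ge\kappa\big(F'(1-\delta)-F'(\ell)\big)\int_\Omega w\dd x\ge(2\theta_0+1)\int_\Omega w\dd x.
\end{split}
\end{equation}

Take $\zeta=w$ in \eqref{eq:wAC}. By \eqref{eq:sol}, we have $(\bv\cdot\nabla\vphi,w)=(\bv\cdot\nabla w,w)=0$. Moreover, $\mu-\overline\mu=-\Delta\vphi+(g-\overline g)-\theta_0(\vphi-m)$. The chain rule \eqref{eq:chain}, applied to $\vphi-k$, therefore yields
\[
\frac12\ddt\norm{w}^2+\norm{\nabla w}^2+(g-\overline g,w)=\int_\Omega\big(\theta_0(\vphi-m)-k'\big)w\dd x\le(2\theta_0+1)\int_\Omega w\dd x.
\]
In view of \eqref{eq:cov}, $\norm{w}^2$ is nonincreasing. Hence $w\equiv0$, that is, $\vphi(t)\le k(t)$ a.e.\ in $\Omega$ for every $t\ge0$.

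The function $-\vphi$ has mean $-m$ and solves \eqref{eq:AC}--\eqref{eq:mu} with $F$ replaced by $F(-\,\cdot)$. These changes leave $\ell$, $\kappa$, $k$ and \eqref{eq:delta} unaltered, so the same argument gives $-\vphi(t)\le k(t)$.\qed

\section{Proof of Lemma \ref{lem:LS}: The gradient inequality}\label{sec:LS}

We recall two classical results, for which we refer to \cite{Loj} and \cite[\S15]{Deimling}, respectively.

\begin{proposition}[{\L}ojasiewicz inequality]\label{prop:Loj}
Let $\Gamma$ be a real analytic function near $\xi_*\in\R^n$. There exist $\vartheta\in(0,\frac12)$ and $C>0$ such that $|\Gamma(\xi)-\Gamma(\xi_*)|^{1-\vartheta}\le C|\nabla\Gamma(\xi)|$ for all $\xi$ in a neighborhood of $\xi_*$.
\end{proposition}

\begin{proposition}[Analytic inverse function theorem]\label{prop:IFT}
Let $N$ be an analytic map from an open subset of a Banach space into a Banach space. If $N'(\psi)$ is an isomorphism, then $N$ maps a neighborhood of $\psi$ bijectively onto a neighborhood of $N(\psi)$, and the inverse is analytic.
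\end{proposition}

\subsection{Convexification}
Let $V\subset X$ be the span of the first $n\ge1$ nonconstant Neumann eigenfunctions of $-\Delta$, with $n$ so large that the remaining positive eigenvalues are at least $\theta_0$. Let $P$ be the $L^2$-orthogonal projection onto $V$. For $h\in X$ we have
\begin{equation}\label{eq:P}
\norm{\nabla h}^2+\theta_0\norm{Ph}^2\ge\theta_0\norm{h}^2,\qquad \norm{Ph}\le C\norm{h}_*.
\end{equation}
The first inequality follows by expanding $h$ in eigenfunctions. The second holds because $V$ is a finite-dimensional subspace of $H^1(\Omega)$. For $u\in\cU$ and $\xi\in V$, define
\[
J_\xi(u):=\Ef(u)+\frac{\theta_0}2\norm{Pu-\xi}^2,\qquad N(u):=G(u)+\theta_0Pu.
\]
For $h\in X$ we have $J_\xi'(u)h=(N(u)-\theta_0\xi,h)$ and, by \eqref{eq:P},
\begin{equation}\label{eq:hess}
(N'(u)h,h)=\norm{\nabla h}^2+\int_\Omega(F''(u)-\theta_0)h^2\dd x+\theta_0\norm{Ph}^2\ge\theta\norm{h}^2.
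\end{equation}
Thus $J_\xi$ is convex on all of $\cU$. Integrating \eqref{eq:hess} along the segment from $z$ to $u$, with $h=u-z$, and applying the Cauchy--Schwarz inequality, we also get
\begin{equation}\label{eq:mono}
\theta\norm{u-z}\le\norm{N(u)-N(z)}\qquad\forall\,u,z\in\cU.
\end{equation}

\subsection{Reduction to finite dimensions}
On each compact subinterval of $(-1,1)$, analyticity gives a constant $K$ with $|f^{(j)}|\le K^{j+1}j!$ for all $j$. Hence $u\mapsto f(u)$ and $u\mapsto f'(u)$ are analytic maps from the open unit ball of $C(\overline\Omega)$ into $C(\overline\Omega)$. It follows that $\Ef:\cU\to\R$ and $N:\cU\to Y$ are analytic.

The operator $N'(\psi):X\to Y$ is a compact perturbation of the isomorphism $-\Delta$. It is injective by \eqref{eq:hess}, so it is an isomorphism. Set $\xi_*:=P\psi$, so that $N(\psi)=\theta_0\xi_*$. Proposition \ref{prop:IFT} provides an analytic map $\xi\mapsto z_\xi\in\cU$, defined for $\xi\in V$ near $\xi_*$, with
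\[
N(z_\xi)=\theta_0\xi,\qquad z_{\xi_*}=\psi.
\]
The function $\Gamma(\xi):=J_\xi(z_\xi)$ is analytic and $\Gamma(\xi_*)=\Ef(\psi)$. Since $J_\xi'(z_\xi)=0$, its gradient with respect to the $L^2$ inner product on $V$ is
\[
\nabla\Gamma(\xi)=\theta_0(\xi-Pz_\xi).
\]

\subsection{Conclusion}
Let $u\in\cU$ satisfy $\norm{u-\psi}_*<\rho$, and choose $\xi:=Pu$. By \eqref{eq:P}, if $\rho$ is small enough, then $z_\xi$ is defined and Proposition \ref{prop:Loj} applies to $\Gamma$ at $\xi$. For this choice of $\xi$,
\[
J_\xi(u)=\Ef(u),\qquad N(u)-N(z_\xi)=N(u)-\theta_0\xi=G(u).
\]
Thus \eqref{eq:mono} gives $\norm{u-z_\xi}\le\theta^{-1}\norm{G(u)}$. By the convexity of $J_\xi$,
\[
\Ef(u)-\Gamma(\xi)=J_\xi(u)-J_\xi(z_\xi)\le(G(u),u-z_\xi)\le\theta^{-1}\norm{G(u)}^2.
\]
By Proposition \ref{prop:Loj},
\[
|\Gamma(\xi)-\Ef(\psi)|^{1-\vartheta}\le C\norm{\nabla\Gamma(\xi)}=C\theta_0\norm{P(u-z_\xi)}\le C\theta_0\theta^{-1}\norm{G(u)}.
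\]
The last two estimates imply \eqref{eq:LS}.\qed

\section{Proof of Theorem \ref{thm:conv}: Convergence to equilibrium}\label{sec:conv}

In this section, constants may depend on the solution but not on time. Set
\[
\cE(t):=E(\bv(t),\vphi(t)),\qquad \cD:=\big(\nu_*\norm{D\bv}^2+\norm{\mu-\overline\mu}^2\big)^{1/2},\qquad H(t):=\int_t^\infty\cD^2\dd\tau.
\]
Since $f$ is bounded, \eqref{eq:EI} with $s=0$ shows that $\vphi$ is bounded in $H^1(\Omega)$ and that $H(0)<\infty$. In particular, $H(t)\to0$ as $t\to\infty$.

By Theorem \ref{thm:sep}, $\norm{\vphi(t)}_\infty\le1-\delta$ for all $t\ge1$. Hence there is a set $I$ of full measure in $[1,\infty)$ such that, for every $s\in I$, inequality \eqref{eq:EI} holds for all $t\ge s$, and
\begin{equation}\label{eq:D}
\vphi(s)\in\cU,\qquad \norm{\bv(s)}+\norm{G(\vphi(s))}\le C\cD(s).
\end{equation}
Here we used \eqref{eq:sol} and $G(\vphi)=\mu-\overline\mu$. From \eqref{eq:wAC}, \eqref{eq:sol} and $|\vphi|\le1$ we also have
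\begin{equation}\label{eq:speed}
\norm{\partial_t\vphi}_*\le\norm{\bv}+\norm{\mu-\overline\mu}\le C\cD\qquad\text{a.e. in }(0,\infty).
\end{equation}

\subsection{One limit point}
As $\cD\in L^2(0,\infty)$, there are times $t_j\in I$ with $t_j\to\infty$ and $\cD(t_j)\to0$. By \eqref{eq:D}, both $\bv(t_j)$ and $G(\vphi(t_j))$ tend to zero in $L^2$. By separation, $f'(\vphi(t_j))$ is uniformly bounded, so $\Delta\vphi(t_j)$ is bounded in $L^2(\Omega)$. Along a subsequence, $\vphi(t_j)$ therefore converges to some $\vphi_\infty$ weakly in $H^2(\Omega)$, strongly in $H^1(\Omega)$, and uniformly. It follows that
\[
\vphi_\infty\in\cU,\qquad\norm{\vphi_\infty}_\infty\le1-\delta,\qquad G(\vphi_\infty)=0,\qquad \cE(t_j)\to E_\infty:=\Ef(\vphi_\infty).
\]
We use \eqref{eq:EI} first with $t=t_j$ and then with $s=t_j$. Letting $j\to\infty$, we find
\begin{equation}\label{eq:tail}
H(s)\le\cE(s)-E_\infty\quad\forall\,s\in I,\qquad\qquad\limsup_{t\to\infty}\cE(t)\le E_\infty.
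\end{equation}

\subsection{Trapping}
Let $\vartheta$ and $\rho$ be given by Lemma \ref{lem:LS} with $\psi=\vphi_\infty$. Suppose that $s\in I$ and $\norm{\vphi(s)-\vphi_\infty}_*<\rho$. Then \eqref{eq:tail}, \eqref{eq:LS} and \eqref{eq:D} give
\[
H(s)\le\frac12\norm{\bv(s)}^2+\Ef(\vphi(s))-E_\infty\le C\Big(\cD(s)^{\frac1{1-\vartheta}}+\cD(s)^2\Big).
\]
Consequently,
\begin{equation}\label{eq:key}
H(s)^{1-\vartheta}\le C\cD(s).
\end{equation}
Indeed, this follows from $\frac1{1-\vartheta}<2$ if $\cD(s)\le1$, and from $H(s)\le H(0)$ otherwise.

For large $j$ we have $\norm{\vphi(t_j)-\vphi_\infty}_*<\rho$. Let $[t_j,T_j)$, with $T_j\le\infty$, be the maximal interval starting at $t_j$ on which $\norm{\vphi-\vphi_\infty}_*<\rho$. Almost everywhere in this interval, as long as $H>0$, inequality \eqref{eq:key} yields
\[
-\ddt H^\vartheta=\vartheta H^{\vartheta-1}\cD^2\ge\frac\vartheta C\,\cD.
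\]
If $H$ vanishes at some time, then $\cD=0$ almost everywhere afterwards. In either case,
\[
\int_{t_j}^{T_j}\cD\dd\tau\le CH(t_j)^\vartheta,
\]
with $C$ independent of $j$. By \eqref{eq:speed},
\begin{equation}\label{eq:trap}
\sup_{t\in[t_j,T_j)}\norm{\vphi(t)-\vphi_\infty}_*\le\norm{\vphi(t_j)-\vphi_\infty}_*+CH(t_j)^\vartheta.
\end{equation}
The right-hand side tends to zero as $j\to\infty$. Once it is smaller than $\rho$, the continuity of $\vphi$ in $H^1(\Omega)'$ forces $T_j=\infty$. Then \eqref{eq:trap} shows that $\norm{\vphi(t)-\vphi_\infty}_*\to0$ as $t\to\infty$.

\subsection{Strong convergence}
Let $h(t):=\vphi(t)-\vphi_\infty$. Since $h$ is bounded in $H^1(\Omega)$, we have $\norm{h(t)}^2\le\norm{h(t)}_{H^1(\Omega)}\norm{h(t)}_*\to0$. The function $f$ is Lipschitz on $[-1+\delta,1-\delta]$. Expanding the energy around $\vphi_\infty$, we thus obtain, for all $t\ge1$,
\begin{align*}
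\frac12\norm{\bv(t)}^2+\frac12\norm{\nabla h(t)}^2&=\cE(t)-E_\infty+(\Delta\vphi_\infty,h(t))-\int_\Omega\big(f(\vphi(t))-f(\vphi_\infty)\big)\dd x\\
&\le\cE(t)-E_\infty+C\norm{h(t)}.
\end{align*}
By \eqref{eq:tail}, the upper limit of the right-hand side as $t\to\infty$ is at most zero. This proves \eqref{eq:conv}.\qed

\end{document}
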